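\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{exmp}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Algd}{\mathbf{L_\infty Algd}}
\newcommand{\LSp}{\mathbf{L_\infty Sp}}
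\newcommand{\QdgM}{\mathbf{QdgM}}
\newcommand{\FAlg}{\mathbf{FAlg}}
\newcommand{\Fol}{\mathbf{Fol}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\newcommand{\wSym}{\widehat{\Sym}}
\newcommand{\wOmega}{\widehat{\Omega}}
\newcommand{\wG}{\widehat{G}}

\title{$L_\infty$ algebroids, $L_\infty$ spaces, and derived foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that $L_\infty$ algebroids and $L_\infty$ spaces over varying dg manifolds form categories of fibrant objects, which answers a question of Jiang. The two categories present the same $\infty$-category, with no transitivity assumption. This $\infty$-category is identified with that of perfect derived foliations on derived smooth manifolds.
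\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $L_\infty$ space, in the sense of Costello \cite{Cos}, describes a formal thickening of a manifold by a curved $L_\infty$ algebra over the de Rham complex. Grady and Gwilliam attached such a space to each dg Lie algebroid \cite{GG}. Calaque, Campos, and Nuiten then showed that, over a fixed smooth manifold and for bounded above graded bundles, $L_\infty$ algebroids and curved $L_\infty$ algebras over the de Rham complex form equivalent $\infty$-categories \cite{CCN}.

Cattaneo and Jiang \cite{CJ} study these objects over dg manifolds. Their bundles have finite total rank, and their morphisms may change the base. They identify the category $\LSp$ of $L_\infty$ spaces with the full subcategory of \emph{transitive} objects in the category $\Algd$ of $L_\infty$ algebroids. For general algebroids, they obtain a functor
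\[
\Fib\colon \Algd\longrightarrow\LSp
\]
that is faithful and detects weak equivalences. Jiang \cite{Jia} proved that the $L_\infty$ spaces over one fixed dg manifold form a category of fibrant objects (CFO). Dg manifolds form a CFO as well \cite{BLX,Car}, and Jiang asked whether the two structures combine into one on the whole of $\LSp$.

We remove the transitivity hypothesis at the level of $\infty$-categories, answer Jiang's question, and describe the resulting $\infty$-category without reference to bundles or splittings.

\subsection{Main results}

Write $\bC[W^{-1}]$ for the $\infty$-categorical localization of a category $\bC$ at its weak equivalences. Let $\QdgM$ be the category of quasi-dg manifolds of \cite{CJ}. Its objects are $L_\infty$ algebroids, and its morphisms are arbitrary filtered morphisms of Chevalley--Eilenberg algebras.

\begin{thm}[Corollary \ref{main1}]\label{A}
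Every $L_\infty$ algebroid $X$ admits a natural base-fixing weak equivalence $X\to\Fib(X)$. The functor $\Fib$ induces an equivalence
\[
\Algd[W^{-1}]\simeq\LSp[W^{-1}],
\]
and both sides are equivalent to $\QdgM[W^{-1}]$.
\end{thm}

The second result answers the question in \cite{Jia}. It also provides a homotopy theory in which non-transitive algebroids are fibrant.

\begin{thm}[Theorem \ref{main2}]\label{B}
Both $\LSp$ and $\Algd$ are categories of fibrant objects. In each of them, a morphism is a fibration if its base map is a submersion of graded manifolds and its linear component is surjective.
\end{thm}

The third result is the principal one. Let $\FAlg$ be the category of all complete filtered cdgas $B$ with a compatible $C^\infty$-ring structure in degree zero and with $\Gr^0B$ non-positively graded (Definition \ref{falg}). No finiteness or freeness is required. Weak equivalences are the maps inducing quasi-isomorphisms on $\Gr$.

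\begin{thm}[Theorem \ref{main3}]\label{C}
The Chevalley--Eilenberg functor
\[
\LSp[W^{-1}]\simeq\Algd[W^{-1}]\longrightarrow\FAlg[W^{-1}]^{\op}
\]
is fully faithful. Its essential image consists of those $B$ for which
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item $\Gr^0B$ is weakly equivalent, as a dg $C^\infty$-ring, to the algebra of functions on a dg manifold;
\item $\Gr^1B$ is a perfect dg module over $\Gr^0B$;
\item the map from the derived symmetric algebra $\mathbb{L}\Sym_{\Gr^0B}(\Gr^1B)$ to $\Gr B$ is a quasi-isomorphism.
\end{enumerate}
\end{thm}

By Carchedi's theorem \cite{Car}, condition (F1) says that $\Gr^0B$ is homotopically finitely presented, that is, defines a derived manifold. The three conditions are the smooth analogue of the definition of a perfect derived foliation by To\"en and Vezzosi \cite{TV}. Thus $L_\infty$ spaces of finite rank account for all such foliations, all maps between them, and all higher homotopies.

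\subsection{Related work and further questions}

Theorem \ref{A} is the easiest of the three. It follows once the jet space functor of \cite{CJ} is recognized as a right adjoint. The algebraic counterpart of this adjunction, for strong homotopy Lie--Rinehart pairs, is due to Pi\v{s}talo \cite{Pis}. Such pairs also form a CFO when the base is a semi-free cdga and cell modules of any rank are allowed; see \cite{Pis}. In algebraic geometry, Fu has related Lie algebroids over a fixed base to derived foliations \cite{Fu}. For the zero algebroid, the full faithfulness in Theorem \ref{C} is Carchedi's theorem.

The difficulty in Theorems \ref{B} and \ref{C} is that resolutions must stay smooth and of finite rank while the base changes. One cannot simply transport the fixed-base theory along weak equivalences of dg manifolds, because that theory is not invariant under them (Example \ref{mobius}). Our main tool is a relative, obstruction-theoretic form of homotopy transfer (Proposition \ref{transfer}). We combine it with local dg $C^\infty$-rings, which appear in Pridham's work \cite{Pri}, and with a version of Waldhausen's approximation theorem.

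We do not compare $L_\infty$ spaces with formal moduli problems under a derived manifold, for which see \cite{Nui}. Theorem \ref{C} turns that comparison into a question about filtered algebras.

\subsection{Notation}

Manifolds are real, Hausdorff, and second countable. Dimensions and ranks are bounded, but may depend on the connected component. Gradings are cohomological, and completions are taken in each degree separately. Structure sheaves and vector bundles are identified with their global sections.

\begin{description}[leftmargin=3cm,labelsep=1cm]
\item[$\sM,\sN,\sP$] Dg manifolds, with underlying manifolds $M,N,P$
\item[$Q$] Cohomological vector field of a dg manifold
\item[$X,Y,Z$] $L_\infty$ algebroids
\item[$\sM_X,\ \sL_X$] Base and underlying dg vector bundle of $X$
\item[$\sV_X$] The dg vector bundle $\sL_X[1]^\vee$
\item[$(\sO_X,D_X)$] Chevalley--Eilenberg algebra of $X$
\end{description}

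\section{Filtered algebras and fibrations}

In this section, we place $L_\infty$ algebroids inside a category of filtered algebras. We then define fibrations and construct their pullbacks.

\subsection{Recollections}

A CFO \cite{Bro} is a category with a terminal object and two classes of maps, weak equivalences and fibrations. Both classes contain the isomorphisms and are closed under composition. Weak equivalences satisfy 2-out-of-3, every map to the terminal object is a fibration, and pullbacks of (trivial) fibrations exist and are (trivial) fibrations. Every diagonal factors as a weak equivalence followed by a fibration. By Brown's lemma, every map then factors as $p\circ i$, where $p$ is a fibration and $i$ is a section of a trivial fibration.

We use the following known facts.

\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item Dg manifolds are non-positively graded and of finite total rank. They form a CFO, whose fibrations are the submersions and whose weak equivalences are the quasi-isomorphisms on functions \cite{BLX,Car}. The \emph{classical locus} of $\sM$ is the zero set of the finitely generated ideal $Q(\sO_\sM^{-1})\subset C^\infty(M)$. A smooth function is invertible in $H^0(\sO_\sM)$ exactly when it has no zero on this locus. The inclusion of an open neighborhood of the classical locus is a weak equivalence.

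\item For a dg vector bundle $\sE$, the functors $\sE\otimes-$ and $\Hom(\sE,-)=\sE^\vee\otimes-$ preserve quasi-isomorphisms of dg modules \cite[Lemma 2.20]{CJ}. Hence maps out of $\sE$ in the derived category are homotopy classes of chain maps. In particular, quasi-isomorphisms of dg vector bundles are homotopy equivalences. They are preserved by pullbacks, duals, and symmetric powers.

\item An $L_\infty$ algebroid $X$ is given by a differential $D_X$ on
\[
\sO_X=\wSym_{\sO_{\sM_X}}(\sV_X)
\]
that preserves the filtration by symmetric degree, or \emph{weight}, and induces $Q$ on $\Gr^0$. A morphism $F\colon X\to Y$ in $\QdgM$ is a smooth map together with a morphism $F^\sharp$ of sheaves of filtered cdgas. Its base map is $f=\Gr^0F$. The morphisms of $\Algd$ are the \emph{base-preserving} ones, for which $F^\sharp(\sO_{\sM_Y})\subset\sO_{\sM_X}$. They commute with the unary anchors $\sL_X\to\sT_{\sM_X}$, and are called \emph{base-fixing} if $f=\id$. A morphism $F$ is a weak equivalence if $\Gr F^\sharp$ is a quasi-isomorphism. Equivalently, $f$ is a weak equivalence and $f^*\sV_Y\to\sV_X$ is a quasi-isomorphism \cite[Theorem 3.19]{CJ}.

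\item The assignments $a\mapsto a$ and $da\mapsto(D_X-Q)a$ define a morphism of filtered cdgas $H_X\colon\wOmega_{\sM_X}\to\sO_X$ from the completed de Rham algebra \cite[Lemma 3.17]{CJ}. The Chevalley--Eilenberg functor identifies $\LSp$, with its weak equivalences, with the full subcategory of $\Algd$ on the \emph{transitive} algebroids, those with surjective anchor \cite[Corollary 4.14]{CJ}. If $(\sM,\fg)$ corresponds to $X$, then $\Gr^0\fg$ is the kernel of the anchor of $X$. We make this identification throughout.

\item Taylor's formula holds in every $C^\infty$-ring, and the quotient by any ideal is a $C^\infty$-ring. The functor $C^\infty(-)$ is fully faithful and takes transversal pullbacks to pushouts. Every open $U\subset M$ is the non-vanishing locus of a function $\chi_U$, and the $C^\infty$-ring $C^\infty(U)$ is obtained from $C^\infty(M)$ by universally inverting $\chi_U$ \cite[Chapter I]{MR}. Derivations from $C^\infty(M)$ to a module that obey the chain rule correspond to linear maps out of $\Omega^1(M)$ \cite[Chapter 5]{Joy}.
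\end{enumerate}

\subsection{Filtered \texorpdfstring{$C^\infty$}{C-infinity}-cdgas}

\begin{defn}\label{falg}
A \emph{filtered $C^\infty$-algebra} is a $\Z$-graded commutative $\R$-algebra $B$ together with
\begin{itemize}
\item a complete, separated, multiplicative filtration $B=F^0B\supset F^1B\supset\cdots$ by graded ideals, such that $\Gr^0B$ vanishes in positive degrees;
\item a $C^\infty$-ring structure on $B^0$ extending its $\R$-algebra structure.
\end{itemize}
A \emph{filtered $C^\infty$-cdga} has in addition a filtration-preserving differential $d$, which is a derivation and obeys the chain rule
\[
d\,g(b_1,\dots,b_n)=\sum_i db_i\cdot(\partial_ig)(b_1,\dots,b_n),\qquad g\in C^\infty(\R^n),\quad b_i\in B^0.
\]
Morphisms preserve all of these structures. The category of filtered $C^\infty$-cdgas is denoted by $\FAlg$. Its objects with $F^1B=0$ are called \emph{dg $C^\infty$-rings}.
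\end{defn}

\begin{lem}\label{sections}
The assignment $X\mapsto\sO_X$ is a fully faithful functor $\QdgM^{\op}\to\FAlg$.
\end{lem}

\begin{proof}
Taylor series extend the smooth operations from $C^\infty(M_X)$ to $\sO_X^0$. By Taylor's formula and separatedness, a filtered algebra map or derivation defined on $\sO_X$ respects the smooth operations as soon as it does so on $C^\infty(M_X)$.

Consider a derivation, along a smooth map, from a ring of smooth functions to the sections of a vector bundle. Evaluating at points shows that it obeys the chain rule. This applies to each weight component of $D_X$, so $\sO_X$ lies in $\FAlg$.

Let $F\colon X\to Y$ be a morphism in $\QdgM$. Over a chart of $M_Y$, compare $F^\sharp$ with the map of $C^\infty$-rings that has the same values on the coordinates. They agree modulo $F^1$. If they agree modulo $F^k$, then their difference modulo $F^{k+1}$ is a derivation as above that kills the coordinates, so it vanishes. Hence $F^\sharp$ is a morphism in $\FAlg$. Conversely, by (R5), a morphism $\sO_Y\to\sO_X$ in $\FAlg$ covers a smooth map and extends uniquely to sections over open subsets.
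\end{proof}

\subsection{Fibrations}

\begin{defn}
Let $q\colon X\to Y$ be a morphism in $\Algd$ with base map $p$. We call $q$ a \emph{fibration} if the maps
\[
\sT_{\sM_X}\longrightarrow p^*\sT_{\sM_Y},\qquad \sL_X\longrightarrow p^*\sL_Y
\]
are surjective. Their kernels are then denoted by $\sT_{X/Y}$ and $\sL_{X/Y}$. A fibration is \emph{transitive} if the relative anchor $\sL_{X/Y}\to\sT_{X/Y}$ is surjective.
\end{defn}

Both classes are closed under composition; for the second, use the snake lemma. An algebroid is transitive exactly when its map to the point is a transitive fibration.

\begin{lem}\label{smooth}
Let $p\colon M\to N$ be a submersion, and let $\pi\colon R\to R'$ be a surjection of $C^\infty$-rings under $C^\infty(N)$. Suppose that $\pi$ reflects units. Then every morphism $C^\infty(M)\to R'$ under $C^\infty(N)$ lifts to a morphism $C^\infty(M)\to R$ under $C^\infty(N)$.
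\end{lem}

\begin{proof}
Choose a closed embedding $e\colon M\to\R^n$, and embed $M$ in $N\times\R^n$ by $(p,e)$. Let $\nu\subset M\times\R^n$ be the orthogonal complement of $Te(\ker Tp)$. Near the zero section, the map $(m,v)\mapsto(p(m),e(m)+v)$ identifies $\nu$ with an open neighborhood $U$ of $M$. This gives a retraction $r\colon U\to M$ over $N$.

Lift the images of the components of $e$ from $R'$ to $R$. This defines a morphism $\lambda\colon C^\infty(N\times\R^n)\to R$. The element $\pi\lambda(\chi_U)$ is the image of the unit $\chi_U|_M$, so $\lambda(\chi_U)$ is a unit. Thus $\lambda$ extends to $C^\infty(U)$, and $\lambda\circ r^*$ is the required lift.
\end{proof}

The next lemma does not involve the differentials. We will also apply it before a differential on $\sO_X$ has been constructed.

\begin{lem}\label{gen}
Let $q\colon X\to Y$ be a fibration. There are graded vector bundles $E\subset\sO_{\sM_X}$ and $V\subset\sV_X$ over $M_X$ with the following properties, for every morphism $\psi\colon\sO_Y\to B$ of filtered $C^\infty$-algebras.
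\begin{enumerate}
\item Morphisms $\phi\colon\sO_X\to B$ with $\phi q^\sharp=\psi$ correspond, by restriction, to triples
\[
C^\infty(M_X)\longrightarrow B^0,\qquad E\longrightarrow B,\qquad V\longrightarrow F^1B.
\]
Here the first map is a morphism of $C^\infty$-rings under $C^\infty(M_Y)$, and the others are $C^\infty(M_X)$-linear of degree zero.
\item For $k\ge1$, every such triple with values in $(B/F^kB)^0$, $B/F^kB$, and $F^1B/F^{k+1}B$ lifts to a triple as in \textup{(1)}.
\end{enumerate}
\end{lem}

\begin{proof}
By Batchelor's theorem and \cite[Lemma 2.8]{CJ}, the complete algebra $\sO_Y$ is freely generated over $C^\infty(M_Y)$ by a negatively graded bundle $E_Y\subset\sO_{\sM_Y}$ and a graded bundle $V_Y\subset\sV_Y$. Let $\sI\subset\sO_{\sM_X}$ be the ideal of elements of negative degree. Since $q$ is a fibration, it embeds $p^*E_Y$ and $p^*V_Y$ as subbundles of $\sI/\sI^2$ and $\sV_X/\sI\sV_X$. Choose complements, and lift them to $E\subset\sI$ and $V\subset\sV_X$. We obtain a map
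\begin{equation}\label{normal}
\wSym_{C^\infty(M_X)}(p^*E_Y\oplus E\oplus p^*V_Y\oplus V)\longrightarrow\sO_X,
\end{equation}
where the first two summands have weight zero and the last two have weight one. On $\Gr$, this map is surjective by descending induction on the degree, and the ranks agree in each degree and weight. So it is an isomorphism, which proves (1).

For (2), the map $B^0\to(B/F^kB)^0$ reflects units by completeness. Lift the first entry of the triple by Lemma \ref{smooth}, and the other two by the projectivity of $E$ and $V$.
\end{proof}

\begin{prop}\label{pullback}
Let $q\colon X\to Y$ be a fibration and $Y'\to Y$ a morphism in $\Algd$.
\begin{enumerate}
\item The pullback $X'=X\times_YY'$ exists in $\Algd$. Its base is the pullback of the bases, and $\sO_{X'}$ is the pushout of $\sO_X\leftarrow\sO_Y\to\sO_{Y'}$ in $\FAlg$.
\item The projection $q'\colon X'\to Y'$ is a fibration. The other projection, with base map $g$, induces isomorphisms $\sL_{X'/Y'}\cong g^*\sL_{X/Y}$ and $\sT_{X'/Y'}\cong g^*\sT_{X/Y}$.
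\item If $q$ is transitive, or is a weak equivalence, then the same holds for $q'$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $M'=M_X\times_{M_Y}M_{Y'}$. Let $\sO_{X'}$ be the complete algebra freely generated over $C^\infty(M')$ by the pullbacks of $E_{Y'}$ and $E$ in weight zero, and of $V_{Y'}$ and $V$ in weight one. By Lemma \ref{gen}(1) and (R5), it is the pushout in filtered $C^\infty$-algebras. Its two structure maps preserve the weight zero subalgebras.

A filtered derivation of degree $m>0$ along a morphism $\phi\colon C\to B$, obeying the chain rule, is the same as a lift of $\phi$ to $B[\epsilon]/(\epsilon^2)$, where $|\epsilon|=-m$. Compatible derivations of this kind on $\sO_X$ and $\sO_{Y'}$ therefore extend uniquely to $\sO_{X'}$. This defines $D_{X'}$. Uniqueness shows that $D_{X'}^2=0$. It also shows that a morphism out of $\sO_{X'}$ commutes with the differentials whenever its two restrictions do. Thus $\sO_{X'}$ is the pushout in $\FAlg$. Testing against dg $C^\infty$-rings identifies its base.

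The weight zero subalgebra of $\sO_{X'}$ is generated, under algebraic and smooth operations, by $\sO_{\sM_X}$ and $\sO_{\sM_{Y'}}$. So a morphism to $X'$ is base-preserving if both of its projections are. This proves (1), and (2) is read off from the generators.

By (2), the relative anchor of $q'$ is the pullback of that of $q$. Finally, a fibration $q$ is a weak equivalence exactly when its base map is a trivial fibration and $\sL_{X/Y}$ is acyclic. Both conditions are stable under pullback, by (R1) and (R2).
\end{proof}

\section{The jet space functor as a right adjoint}

In this section, we establish a universal property of jet spaces and deduce Theorem \ref{A}.

Let $Y$ be an $L_\infty$ algebroid over $\sM$. Its jet space $\bJ Y$, constructed in \cite[Section 5.2]{CJ}, has base $\sM$ and algebra of functions
\[
\sO_{\bJ Y}=\wOmega_\sM\,\widehat\otimes_{\sO_\sM}\,\mathcal{J}^\infty_{\sO_Y}.
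\]
Under (R4), the functor $\Fib$ is the restriction of $\bJ$ to $\Algd$. We need two features of the construction. First, the inclusion of $\wOmega_\sM$ and the prolongation $j^\infty\colon\sO_Y\to\sO_{\bJ Y}$ are morphisms of filtered cdgas. The latter defines a morphism $\varepsilon_Y\colon\bJ Y\to Y$ in $\QdgM$ with $\Gr^0\varepsilon_Y=\id$. Second, let $x^\mu$ be graded coordinates on $\sM$ and $\xi^a$ a local frame of $\sV_Y$. Then $\sO_{\bJ Y}$ is locally the complete $\sO_\sM$-algebra freely generated in weight one by
\[
dx^\mu,\qquad y^\mu=j^\infty(x^\mu)-x^\mu,\qquad j^\infty(\xi^a).
\]
The map $a\mapsto j^\infty(a)-a$ is a derivation modulo $F^2$. These generators therefore give a canonical decomposition of graded vector bundles
\begin{equation}\label{decomp}
\sV_{\bJ Y}\cong\sT_\sM[1]^\vee\oplus\sT_\sM^\vee\oplus\sV_Y.
\end{equation}
The anchor is dual to the inclusion of the first summand, so $\bJ Y$ is transitive.

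\begin{thm}\label{adjoint}
The functor $\bJ$ is right adjoint to the inclusion $\Algd\to\QdgM$, with counit $\varepsilon$. The counit and the unit $\eta_X\colon X\to\bJ X$ are weak equivalences, and the unit is base-fixing.
\end{thm}

\begin{proof}
Let $F\colon X\to Y$ be a morphism in $\QdgM$ with base map $f$. We must find a unique base-preserving $\widetilde F\colon X\to\bJ Y$ with $\varepsilon_Y\widetilde F=F$. Such a morphism equals $f^\sharp$ on $\sO_\sM$. Since $dx^\mu=(D_{\bJ Y}-Q)x^\mu$, it must also satisfy
\[
dx^\mu\longmapsto(D_X-Q)f^\sharp(x^\mu),\qquad
y^\mu\longmapsto F^\sharp(x^\mu)-f^\sharp(x^\mu),\qquad
j^\infty(\xi^a)\longmapsto F^\sharp(\xi^a).
\]
This proves uniqueness.

The three images lie in $F^1\sO_X$, so these formulas define a morphism $\widetilde F^\sharp$ of filtered $C^\infty$-algebras over each chart. On $\wOmega_\sM$, it is the pullback of forms along $f$ followed by $H_X$. Moreover, $\widetilde F^\sharp j^\infty=F^\sharp$, because both sides respect smooth operations by Lemma \ref{sections} and they agree on $x^\mu$ and $\xi^a$. Hence $\widetilde F^\sharp$ commutes with the differentials on $\wOmega_\sM$ and on $j^\infty(\sO_Y)$. These generate a dense subalgebra, so $\widetilde F^\sharp$ is a morphism of cdgas. The local morphisms glue by uniqueness. Since $\bJ F$ is base-preserving and $\varepsilon$ is natural, the resulting right adjoint agrees with $\bJ$ on morphisms too.

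That $\varepsilon_Y$ is a weak equivalence is \cite[Proposition 5.19]{CJ}; here is a direct check. In the dg vector bundle $\sV_{\bJ Y}/\sV_Y$, the $dx^\mu$ span a subcomplex. The formula
\[
D_{\bJ Y}y^\mu=j^\infty(D_Yx^\mu)-Qx^\mu-dx^\mu
\]
shows that the differential of $y^\mu$ in this quotient is $-dx^\mu$ plus a combination of the $y^\nu$. The quotient is thus the cone of an isomorphism, and is acyclic. Finally, $\varepsilon_X\eta_X=\id$, so $\eta_X$ is a base-fixing weak equivalence.
\end{proof}

\begin{cor}\label{main1}
The inclusions $\LSp\to\Algd\to\QdgM$ induce equivalences of $\infty$-categorical localizations. The inverse of the first is induced by $\Fib$. The same holds for the first inclusion over a fixed dg manifold, with base-fixing morphisms.
\end{cor}

\begin{proof}
The functor $\bJ$ takes values in $\LSp$, and it preserves weak equivalences by 2-out-of-3. Its composites with either inclusion are related to the identity functors by $\eta$ or $\varepsilon$. A natural weak equivalence becomes a natural equivalence after localization. The last assertion holds because $\eta$ is base-fixing.
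\end{proof}

\begin{lem}\label{jetfib}
If $q\colon Z\to Y$ is a fibration, then $\bJ q$ is a transitive fibration.
\end{lem}

\begin{proof}
Let $p$ be the base map. Since $q$ is base-preserving, $(\bJ q)^\sharp$ sends $da$ to $d(p^\sharp a)$ and $j^\infty(a)-a$ to $j^\infty(p^\sharp a)-p^\sharp a$, for $a\in\sO_{\sM_Y}$. It therefore respects \eqref{decomp}. The linear component of $\bJ q$ is the direct sum of $Tp$, a shift of $Tp$, and the linear component of $q$. All three are surjective, and the anchors are the projections to the first summands.
\end{proof}

\section{Categories of fibrant objects}

In this section, we show that a finite rank model of $\Gr B$ gives rise to one of $B$. We use this to factor morphisms of $L_\infty$ algebroids.

\subsection{Relative homotopy transfer}

\begin{defn}
Let $\psi\colon\sO_Y\to B$ be a morphism in $\FAlg$. A \emph{finite model} of $\psi$ is a fibration $q\colon Z\to Y$ of $L_\infty$ algebroids together with a weak equivalence $\phi\colon\sO_Z\to B$ such that $\phi q^\sharp=\psi$.
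\end{defn}

\begin{prop}\label{transfer}
Let $\psi\colon\sO_Y\to B$ be a morphism in $\FAlg$. Suppose we are given
\begin{itemize}
\item a fibration of dg manifolds $p\colon\sP\to\sM_Y$ and a morphism of dg $C^\infty$-rings $\gamma_0\colon\sO_\sP\to\Gr^0B$ with $\gamma_0p^\sharp=\Gr^0\psi$;
\item a dg vector bundle $\sW$ on $\sP$ and an $\sO_\sP$-linear chain map $\kappa\colon\sW\to\Gr^1B$.
\end{itemize}
If the induced map $\Sym_{\sO_\sP}(\sW)\to\Gr B$ is a quasi-isomorphism, then $\psi$ has a finite model with base $\sP$.
\end{prop}

\begin{proof}
\emph{Step 1: the associated graded.} By (R2), there is a chain map $\tau\colon p^*\sV_Y\to\sW$ such that $\kappa\tau$ is homotopic to the map induced by $\Gr^1\psi$. Let $\sV$ be the mapping cylinder of $\tau$. It is a dg vector bundle containing $p^*\sV_Y$ as a dg subbundle, and $\sW\to\sV$ is a homotopy equivalence. The homotopy defines a chain map $\sV\to\Gr^1B$ extending both $\kappa$ and $\Gr^1\psi$. We obtain a factorization of $\Gr\psi$,
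\[
\Gr\sO_Y\longrightarrow G\coloneqq\Sym_{\sO_\sP}(\sV)\xrightarrow{\ \gamma\ }\Gr B,
\]
in which $\gamma$ is a quasi-isomorphism. Let $d_G$ be the differential of $G$. Completing the first map gives a morphism $q^\sharp\colon\sO_Y\to\wG$ of filtered $C^\infty$-algebras, to which Lemma \ref{gen} applies.

\emph{Step 2: the obstruction complexes.} Let $K=\bigoplus_jK_j$ be a weight-graded dg $G$-module. Let $\Der_k(K)$ be the complex of derivations $G\to K$ that raise the weight by $k$, vanish on $\Gr\sO_Y$, and obey the chain rule on $C^\infty(P)$. Its differential is $\partial\theta=d\theta-(-1)^{|\theta|}\theta d_G$. Restriction to $\sO_\sP$ gives an exact sequence, natural in $K$,
\[
0\to\Hom_{\sO_\sP}(\sV/p^*\sV_Y,K_{k+1})\to\Der_k(K)\to\Hom_{\sO_\sP}((\ker Tp)^\vee,K_k)\to0.
\]
For surjectivity on the right, choose a connection on a complement of $p^*\sV_Y$ in $\sV$. It follows from (R2) that
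\begin{equation}\label{derqi}
\gamma_*\colon\Der_k(G)\longrightarrow\Der_k(\Gr B)
\end{equation}
is a quasi-isomorphism for every $k$.

\emph{Step 3: a first approximation.} Lemma \ref{gen}(2), with $k=1$, gives a morphism $\phi\colon\wG\to B$ of filtered $C^\infty$-algebras with
\begin{equation}\label{cond1}
\phi q^\sharp=\psi,\qquad\Gr\phi=\gamma.
\end{equation}
There is also a filtered derivation $D$ of $\wG$, of degree one, with
\begin{equation}\label{cond2}
Dq^\sharp=q^\sharp D_Y,\qquad\Gr D=d_G.
\end{equation}
To construct it, let $\delta$ be the part of $D_Y$ that raises the weight. Extend $q^\sharp\delta$ to $C^\infty(P)$ using a horizontal distribution for $P\to M_Y$, and then to the generators $E$ and $V$ in \eqref{normal} using connections. The extension still raises the weight. Add $d_G$ to obtain $D$.

\emph{Step 4: correction.} Put
\[
R=D^2,\qquad S=d\phi-\phi D.
\]
Then $R$ is a derivation and $S$ is a derivation along $\phi$. Both obey the chain rule, vanish on $\sO_Y$, and raise the filtration by at least one. They satisfy
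\[
DR-RD=0,\qquad dS+SD=-\phi R.
\]
Suppose that both raise the filtration by at least $k\ge1$. Their leading terms $r\in\Der_k(G)$ and $s\in\Der_k(\Gr B)$ then satisfy $\partial r=0$ and $\partial s=-\gamma r$. Thus they form a cocycle in the acyclic cone of \eqref{derqi}. So there are $u\in\Der_k(G)$ of degree one and $v\in\Der_k(\Gr B)$ of degree zero with
\[
r=-\partial u,\qquad s=\gamma u-\partial v.
\]

Set $D'=D+u$. Since $2k\ge k+1$ and $v$ obeys the chain rule, $\phi+v$ restricts to a morphism of $C^\infty$-rings $C^\infty(P)\to(B/F^{k+1}B)^0$ under $C^\infty(M_Y)$. Its restrictions $E\to B/F^{k+1}B$ and $V\to F^1B/F^{k+2}B$ are linear over this morphism. Lift this triple to a morphism $\phi'$ by Lemma \ref{gen}. Then $\phi'-\phi$ raises the filtration by at least $k$. Its leading term is a derivation that agrees with $v$ on generators, and hence equals $v$.

The pair $(D',\phi')$ again satisfies \eqref{cond1} and \eqref{cond2}. The weight $k$ terms of its two defects are
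\[
r+\partial u=0,\qquad s+\partial v-\gamma u=0.
\]
So the new defects raise the filtration by at least $k+1$.

The corrections made at stage $k$ raise the filtration by at least $k$. By completeness, the process converges to a pair $(D,\phi)$ satisfying \eqref{cond1} and \eqref{cond2}, with $D^2=0$ and $d\phi=\phi D$. Take $\sO_Z=(\wG,D)$.
\end{proof}

\begin{cor}\label{modelCE}
Every morphism $\psi\colon\sO_Y\to\sO_X$ in $\FAlg$ has a finite model.
\end{cor}

\begin{proof}
By Brown's lemma, the base map factors as $\sM_X\xrightarrow{i}\sP\xrightarrow{p}\sM_Y$, where $p$ is a fibration and $i$ is a section of a trivial fibration $r$. Take $\gamma_0=i^\sharp$ and $\sW=r^*\sV_X$, and let $\kappa$ be the restriction $\sW\to i^*\sW=\sV_X$. The map $\Sym^k\sW\to\Gr^k\sO_X$ is the tensor product of $i^\sharp$ with $\Sym^k\sW$. It is a quasi-isomorphism by (R2), so Proposition \ref{transfer} applies.
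\end{proof}

\subsection{Factorization}

The weak equivalence given by Corollary \ref{modelCE} need not preserve the base. The jet space functor repairs this.

\begin{prop}\label{factor}
Every morphism $F\colon X\to Y$ in $\Algd$ factors, in $\Algd$, as a weak equivalence followed by a transitive fibration.
\end{prop}

\begin{proof}
By Corollary \ref{modelCE} and Lemma \ref{sections}, we can write $F=qw$, where $q\colon Z\to Y$ is a fibration and $w\colon X\to Z$ is a weak equivalence in $\QdgM$. The adjoint $\widetilde w\colon X\to\bJ Z$ is a base-preserving weak equivalence. We have $\bJ q\circ\widetilde w=\eta_Y\circ F$, since both sides are adjoint to $F$. Hence $F$ factors in $\Algd$ as
\[
X\longrightarrow Z'\coloneqq\bJ Z\times_{\bJ Y}Y\longrightarrow Y.
\]
The second map is a transitive fibration by Lemma \ref{jetfib} and Proposition \ref{pullback}.

The projection $Z'\to\bJ Z$ is base-fixing. Let $p$ be the base map of $q$. The linear component of the projection maps the first of the following exact sequences to the second:
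\begin{gather*}
0\longrightarrow\sL_{Z'/Y}\longrightarrow\sL_{Z'}\longrightarrow p^*\sL_Y\longrightarrow0,\\
0\longrightarrow\sL_{\bJ Z/\bJ Y}\longrightarrow\sL_{\bJ Z}\longrightarrow p^*\sL_{\bJ Y}\longrightarrow0.
\end{gather*}
It is an isomorphism on the left by Proposition \ref{pullback}. It is a quasi-isomorphism on the right by Theorem \ref{adjoint} and (R2). Thus $Z'\to\bJ Z$ is a weak equivalence, and so is $X\to Z'$ by 2-out-of-3.
\end{proof}

\begin{thm}\label{main2}
\leavevmode
\begin{enumerate}
\item The category $\Algd$, with its weak equivalences and fibrations, is a CFO.
\item The category $\LSp$, with its weak equivalences and the transitive fibrations, is a CFO.
\item A morphism $(f,\phi)\colon(\sM_1,\fg_1)\to(\sM_2,\fg_2)$ of $L_\infty$ spaces is a transitive fibration if and only if $f$ is a submersion and $\phi_1\colon\fg_1\to f^*\fg_2$ is surjective.
\end{enumerate}
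\end{thm}

For $f=\id$, the condition in (3) is the definition of a fibration in \cite{Jia}. So (2) is the total structure asked for there.

\begin{proof}
The zero algebroid over a point is terminal, and every map to it is a fibration. Weak equivalences satisfy 2-out-of-3 by (R3). The remaining axioms for (1) are Propositions \ref{pullback} and \ref{factor}.

The source of a transitive fibration with transitive target is transitive. The pullbacks and factorizations in those two propositions therefore stay in $\LSp$, which proves (2).

For (3), let $X\to Y$ be the corresponding morphism of transitive algebroids, and assume that $f$ is a submersion. We have a map from the exact sequence $0\to\Gr^0\fg_1\to\sL_X\to\sT_{\sM_1}\to0$ to the pullback of the same sequence for $Y$. The snake lemma gives an exact sequence
\[
\ker(\sL_X\to f^*\sL_Y)\to\ker Tf\to\operatorname{coker}\Gr^0\phi_1\to\operatorname{coker}(\sL_X\to f^*\sL_Y)\to0.
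\]
So $X\to Y$ is a transitive fibration exactly when $\Gr^0\phi_1$ is surjective. By completeness, this is equivalent to the surjectivity of $\phi_1$.
\end{proof}

\section{Derived foliations}

In this section, we construct finite models for abstract filtered algebras and prove Theorem \ref{C}.

\begin{defn}
A \emph{perfect derived foliation} is an object of $\FAlg$ satisfying conditions \textup{(F1)--(F3)} of Theorem \ref{C}. These objects form a full subcategory $\Fol\subset\FAlg$.
\end{defn}

Here a dg module over $A$ is \emph{perfect} if it lies in the thick subcategory of the derived category generated by $A$. All three conditions are invariant under weak equivalences.

Every $\sO_X$ lies in $\Fol$. Indeed, filtering $\sV_X$ by the degrees of its generators exhibits it as a finite extension of summands of finite free modules. This gives (F2), and (F3) follows from (R2).

\subsection{Localization}

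An abstract dg $C^\infty$-ring may have too few units to receive the maps from rings $C^\infty(U)$ that we need. We first supply these units.

\begin{defn}
An object $B\in\FAlg$ is \emph{local} if the map $A^0\to H^0(A)$ reflects units, where $A=\Gr^0B$.
\end{defn}

\begin{lem}\label{local}
There are a functor $B\mapsto B_\loc$ from $\FAlg$ to its local objects and a natural weak equivalence $B\to B_\loc$. If $A$ is a dg $C^\infty$-ring, then so is $A_\loc$, and $A\to A_\loc$ is surjective. This map is an isomorphism if $A$ is local.
\end{lem}

\begin{proof}
Put $H=H^0(\Gr^0B)$. Let $S\subset B^0$ be the set of elements that map to units of $H$, and let $K\subset B$ be the ideal of elements killed by a member of $S$. It is a dg ideal, because $sb=0$ implies $s^2\,db=0$.

We claim that $B/K=S^{-1}B$. Given $s\in S$, choose $s'\in B^0$ with $ss'=1+a$, where $a$ maps to zero in $H$. Choose $\chi,g\in C^\infty(\R)$ such that $\chi(0)=1$, the support of $\chi$ lies in $[-\frac12,\frac12]$, and $g(t)=(1+t)^{-1}$ on that interval. Then $\chi(a)\in S$, and
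\[
\chi(a)\bigl(ss'g(a)-1\bigr)=0.
\]
So $s$ is invertible in $B/K$, which proves the claim.

Being a quotient, $S^{-1}B$ inherits the smooth operations, the differential, and the filtration. Let $B_\loc$ be its completion. Localization is exact, so $\Gr^kB_\loc=S^{-1}\Gr^kB$. The cohomology of $\Gr^kB$ is an $H$-module, on which $S$ acts invertibly. Hence $B\to B_\loc$ is a weak equivalence. The other assertions are immediate from the construction.
\end{proof}

\subsection{Finite models}

The next two lemmas produce the input of Proposition \ref{transfer}. The first is a strict, relative form of the comparison in \cite{Car}.

\begin{lem}\label{base}
Let $A$ be a local dg $C^\infty$-ring that is weakly equivalent to the algebra of functions on a dg manifold. Every morphism $\psi\colon\sO_\sN\to A$ factors as $\gamma p^\sharp$, where $p\colon\sP\to\sN$ is a fibration of dg manifolds and $\gamma\colon\sO_\sP\to A$ is a quasi-isomorphism.
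\end{lem}

\begin{proof}
\emph{Step 1: there is a quasi-isomorphism $\gamma\colon\sO_\sP\to A$.} Dg $C^\infty$-rings form a model category in which the weak equivalences are the quasi-isomorphisms, every object is fibrant, and trivial fibrations are surjective; see \cite{CR} and \cite[Proposition 2.2.4]{Nui}. So there are a dg manifold $\sP$ and quasi-isomorphisms $\sO_\sP\leftarrow A'\to A$, the first of which is surjective. Lemma \ref{local} turns them into a surjective quasi-isomorphism $\pi\colon A'_\loc\to(\sO_\sP)_\loc$ and a quasi-isomorphism $A'_\loc\to A$. It suffices to lift $\sO_\sP\to(\sO_\sP)_\loc$ through $\pi$.

In degree zero, $\pi$ reflects units, because its source is local and $H^0(\pi)$ is bijective. Lemma \ref{smooth} gives a lift on $C^\infty(P)$. Write $\sO_\sP=\Sym_{C^\infty(P)}(E)$, and extend the lift to $E^{-1},E^{-2},\dots$ in turn. When we reach $e\in E^{-k}$, the lift of $Qe$ is already defined and is a cocycle. Since $\pi$ is surjective with acyclic kernel, the image of $e$ has a preimage whose differential is this cocycle. Since $E^{-k}$ is projective, the preimage can be chosen linearly in $e$.

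\emph{Step 2: after changing $(\sP,\gamma)$, there is $\lambda\colon\sO_\sN\to\sO_\sP$ with $\gamma\lambda=\psi$.} Embed $N$ in $\R^n$, with coordinates $x_i$, and choose a retraction $r\colon U\to N$ of an open neighborhood. Since $H^0(\gamma)$ is surjective, we can write
\[
\psi(x_i|_N)=\gamma(b_i)+dc_i,\qquad b_i\in C^\infty(P),\quad c_i\in A^{-1}.
\]
Adjoin to $\sP$ coordinates $u_i$ of degree $0$ and $\zeta_i$ of degree $-1$, with $Q\zeta_i=u_i$. Put $\gamma(u_i)=dc_i$ and $\gamma(\zeta_i)=c_i$. We have multiplied $\sP$ by a dg manifold weakly equivalent to a point, so $\gamma$ remains a quasi-isomorphism.

The map $h=(b_i+u_i)\colon P\to\R^n$ satisfies $\gamma(h^*a)=\psi(a|_N)$ for all $a\in C^\infty(\R^n)$. In particular, $\gamma(h^*\chi_U)$ is a unit. By (R1) and (R5), the open set $h^{-1}(U)$ contains the classical locus, and $\gamma$ factors through restriction to it. Replace $P$ by this open set, and put $f=rh\colon P\to N$. Then $\lambda=f^*$ satisfies $\gamma\lambda=\psi$ in degree zero.

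Now write $\sO_\sN=\Sym_{C^\infty(N)}(E)$, and suppose that $\lambda$ is defined on the generators of degree greater than $-k$. For $e\in E^{-k}$, the pair $(\lambda(Qe),\psi(e))$ is a cocycle in the cone of $\gamma$. This cone is an acyclic complex of $C^\infty(N)$-modules. By projectivity, there are linear maps $b\colon E^{-k}\to\sO_\sP^{-k}$ and $c\colon E^{-k}\to A^{-k-1}$ with
\[
Qb(e)=\lambda(Qe),\qquad\psi(e)=\gamma b(e)+dc(e).
\]
Adjoin to $\sO_\sP$ two copies of $f^*E^{-k}$, with elements $u_e$ in degree $-k$ and $\zeta_e$ in degree $-k-1$. Set
\[
Q\zeta_e=u_e,\qquad\gamma(\zeta_e)=c(e),\qquad\gamma(u_e)=dc(e),\qquad\lambda(e)=b(e)+u_e.
\]
The new generators form a contractible complex, so $\gamma$ is still a quasi-isomorphism. This extends $\lambda$ to $E^{-k}$. The process ends after finitely many steps.

\emph{Step 3.} Factor the morphism $\sP\to\sN$ defined by $\lambda$ as a weak equivalence $i\colon\sP\to\sP'$ followed by a fibration. Replace $(\sP,\gamma)$ by $(\sP',\gamma i^\sharp)$.
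\end{proof}

\begin{lem}\label{perfect}
Let $K$ be a perfect dg $\sO_\sP$-module. There is a dg vector bundle, defined over an open neighborhood of the classical locus of $\sP$, that is isomorphic to $K$ in the derived category of $\sO_\sP$.
\end{lem}

\begin{proof}
By (R1), restriction to such a neighborhood does not change the derived category. By (R2), the class of modules satisfying the conclusion is closed under shifts and cones. Over a non-positively graded cdga, every perfect module is obtained by finitely many shifts and cones from retracts of finite free modules generated in degree zero \cite[Proposition 2.13]{AG}. So we may assume that $K$ is a retract of $\sO_\sP^{\oplus n}$ in the derived category.

Such a retract is determined by an idempotent $n\times n$ matrix over $H^0(\sO_\sP)$. Lift it to a matrix $e$ over $C^\infty(P)$. The entries of $z=e^2-e$ lie in $Q(\sO_\sP^{-1})$. Hence the open set $U$ on which $z$ has operator norm less than $\frac14$ contains the classical locus. On $U$, use the binomial series to define
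\[
e'=\tfrac12+(e-\tfrac12)(1+4z)^{-1/2}.
\]
Then $(e'-\frac12)^2=\frac14$, so $e'$ is idempotent. Also, $e'-e$ is a smooth multiple of $z$, so $e'$ and $e$ agree over $H^0$. The image of $e'$ on $\sO_{\sP|_U}^{\oplus n}$ is the required dg vector bundle.
\end{proof}

\begin{prop}\label{modelFol}
If $B\in\Fol$ is local, then every morphism $\psi\colon\sO_Y\to B$ has a finite model.
\end{prop}

\begin{proof}
Put $A=\Gr^0B$. By (F1) and Lemma \ref{base}, there are a fibration $p\colon\sP\to\sM_Y$ and a quasi-isomorphism $\gamma_0\colon\sO_\sP\to A$ with $\gamma_0p^\sharp=\Gr^0\psi$.

If $U$ is an open neighborhood of the classical locus of $\sP$, then $\gamma_0(\chi_U)$ is invertible in $H^0(A)$, hence in $A^0$. So $\gamma_0$ factors through $\sO_{\sP|_U}$, and we may replace $\sP$ by $\sP|_U$. By (F2), Lemma \ref{perfect}, and (R2), we may therefore assume that there are a dg vector bundle $\sW$ on $\sP$ and a quasi-isomorphism $\kappa\colon\sW\to\Gr^1B$.

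Consider the maps
\[
\Sym_{\sO_\sP}(\sW)\longrightarrow\Sym_A(A\otimes_{\sO_\sP}\sW)\longrightarrow\Gr B.
\]
By (R2), the first is a quasi-isomorphism, and $A\otimes_{\sO_\sP}\sW$ is a homotopy projective resolution of $\Gr^1B$. The second is then a quasi-isomorphism by (F3). Apply Proposition \ref{transfer}.
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{main3}
The Chevalley--Eilenberg functor induces equivalences of $\infty$-categories
\[
\LSp[W^{-1}]\simeq\Algd[W^{-1}]\simeq\Fol[W^{-1}]^{\op}.
\]
Moreover, $\Fol[W^{-1}]$ is the full subcategory of $\FAlg[W^{-1}]$ on the objects satisfying \textup{(F1)--(F3)}, and this subcategory is closed under equivalences.
\end{thm}

\begin{proof}
The first equivalence is Corollary \ref{main1}. Let $\Fol'\subset\Fol$ be the full subcategory consisting of the local objects and the algebras $\sO_X$. By Lemma \ref{local}, its inclusion into $\Fol$ induces an equivalence of localizations, with inverse induced by $B\mapsto B_\loc$.

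We apply Lemma \ref{approx} to the functor
\[
\Algd\longrightarrow(\Fol')^{\op},\qquad X\longmapsto\sO_X.
\]
Its source is a CFO by Theorem \ref{main2}. Hypothesis (a) of that lemma holds by (R3). Hypothesis (b) holds by Proposition \ref{pullback}(1), and because $\R$ is initial in $\FAlg$. Hypothesis (c) asks for finite models of all morphisms $\sO_Y\to B$ with $B\in\Fol'$. These exist by Corollary \ref{modelCE} and Proposition \ref{modelFol}. This proves the second equivalence.

The last assertion is Corollary \ref{full}, since $\Fol$ is closed under weak equivalences.
\end{proof}

The proof of Proposition \ref{modelFol} shrinks the base. The following example shows that such a change of base cannot be avoided.

\begin{exmp}\label{mobius}
Let $\sN$ be $\R^2$ with one further coordinate $\zeta$ of degree $-1$, and let $Q\zeta=x^2+y^2-1$. The inclusion $i\colon S^1\to\sN$ is a weak equivalence. Let $\ell$ be the M\"obius line bundle with a flat connection $\nabla$. Then $\fg=\Omega_{S^1}\otimes\ell$, with $l_1=d_\nabla$ and no other brackets, is an $L_\infty$ space over $S^1$.

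For any $L_\infty$ space over $S^1$, the sum of the first Stiefel--Whitney classes of the terms of $\Gr^0\fg$ depends only on the homotopy type of this complex. The sum is non-zero in our example. It vanishes for every pullback from $\sN$, because vector bundles on $\R^2$ are trivial. Hence $i^*$ is not essentially surjective on the fixed-base homotopy categories.
\end{exmp}

\appendix

\section{An approximation lemma}

In this appendix, we prove the criterion used in Theorem \ref{main3}. It is a variant of the approximation theorems of Waldhausen \cite{Wal} and Cisinski \cite[Section 7.6]{Cis}, in which the target carries no fibrations. The use of finite posets follows Schlichting \cite{Sch}.

For a category $\bC$ with weak equivalences, let $w\bC^{[n]}$ be the category of chains $c_0\to\cdots\to c_n$ and levelwise weak equivalences. The nerves of these categories form a simplicial space, the \emph{classification diagram} of $\bC$. The complete Segal space that it generates represents $\bC[W^{-1}]$; see \cite{MG}. As usual, large categories are regarded as small in a larger universe.

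\begin{lem}\label{approx}
Let $\bC$ be a CFO, and let $\bD$ be a category with weak equivalences satisfying 2-out-of-3. Let $\iota\colon\bC\to\bD$ be a functor such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\iota$ preserves and reflects weak equivalences;
\item $\iota$ preserves the terminal object and pullbacks of fibrations;
\item every map $d\to\iota x$ factors as a weak equivalence $d\to\iota x'$ followed by the image of a fibration $x'\to x$.
\end{enumerate}
Then $\bC[W^{-1}]\to\bD[W^{-1}]$ is an equivalence.
\end{lem}

\begin{proof}
It suffices to show that each functor $w\bC^{[n]}\to w\bD^{[n]}$ induces a weak homotopy equivalence of nerves. Fix a chain $d=(d_0\to\cdots\to d_n)$ in $\bD$. Let $\mathbf K$ be the category of chains $x$ in $\bC$ equipped with a levelwise weak equivalence $d\to\iota x$. By (a), every map of such chains under $d$ is a levelwise weak equivalence. By Quillen's Theorem A, it is enough to show that $\mathbf K$ is weakly contractible. By simplicial approximation, this holds if $\mathbf K$ is non-empty and every functor from a finite poset $I$ to $\mathbf K$ is joined to a constant functor by natural transformations.

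Such a functor is a diagram $x\colon I\times[n]\to\bC$ with compatible weak equivalences $d_j\to\iota x_{i,j}$. Construct a diagram $y$ and a levelwise weak equivalence $x\to y$ by descending induction on $a\in I\times[n]$. At each stage, factor
\[
x_a\xrightarrow{\ \sim\ }y_a\twoheadrightarrow\lim_{b>a}y_b
\]
into a weak equivalence and a fibration. The limit of $y$ over any upward closed subset $J$ on which it has been defined exists and is preserved by $\iota$. Indeed, if $a$ is minimal in $J$, then $\lim_Jy$ is the pullback of the displayed fibration along $\lim_{J\setminus\{a\}}y\to\lim_{b>a}y_b$. So the claim follows from (b) by induction on the size of $J$.

Put $z_j=\lim_{I\times\{j,\dots,n\}}y$. These objects form a chain $z$ with compatible maps to all the chains $y_{i,\bullet}$. Since $\iota$ preserves the limits, we have a map $d\to\iota z$ lifting the maps $d\to\iota y_{i,\bullet}$.

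Use (c) to factor $d_n\to\iota z_n$ through a fibration $z'_n\to z_n$. Having constructed a fibration $z'_{j+1}\to z_{j+1}$, use (b) and (c) to factor
\[
d_j\longrightarrow\iota(z_j\times_{z_{j+1}}z'_{j+1})
\]
through a weak equivalence $d_j\to\iota z'_j$. The resulting map $z'_j\to z_j$ is again a fibration. We obtain an object $z'$ of $\mathbf K$ and natural maps
\[
z'\longrightarrow y_{i,\bullet}\longleftarrow x_{i,\bullet}
\]
in $\mathbf K$, as required. The same construction with $I=\emptyset$ shows that $\mathbf K$ is non-empty.
\end{proof}

\section{Path objects for filtered algebras}

In this appendix, we show that $\Fol$ and $\FAlg$ give the same mapping spaces between perfect derived foliations.

\begin{prop}\label{falgcfo}
The category $\FAlg$ is a CFO. Its fibrations are the maps that are surjective on $\Gr^k$ for $k\ge1$, and on $\Gr^0$ in negative degrees.
\end{prop}

\begin{proof}
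The zero algebra is terminal, and every map to it is a fibration. By completeness, a fibration is surjective on $F^k$ for $k\ge1$. Hence $\Gr$ commutes with fiber products of filtered algebras along fibrations, and these fiber products lie in $\FAlg$. A trivial fibration is also surjective on $\Gr^0$ in degree zero. So the trivial fibrations are the maps whose associated graded is surjective with acyclic kernel. Both classes are therefore stable under pullback.

It remains to construct a path object for $B$. Let $R$ be the coproduct of the $C^\infty$-rings $B^0$ and $C^\infty(\R)$, and let $t$ be the coordinate on $\R$. If $B^0$ is the quotient of a free $C^\infty$-ring by an ideal, then $R$ is the quotient of the free $C^\infty$-ring with one more generator by the extension of that ideal. The operator $\int_0^t$ preserves this extension. So it descends to a $B^0$-linear operator on $R$.

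Put $C=B\otimes_{B^0}R[dt]$, where $dt$ has degree one. Then $C^0$ is a split square-zero extension of $R$, and hence a $C^\infty$-ring. By the universal property of $R$, there is a unique derivation $R\to C^1$ that obeys the chain rule, extends $d|_{B^0}$, and sends $t$ to $dt$. Together with the differential of $B$, it defines a derivation $d$ of $C$. The symmetry of second derivatives gives $d^2=0$.

Filter $C$ by the ideals $F^kB\cdot C$. As in the Poincar\'e lemma, $\int_0^t$ defines a filtration-preserving homotopy between $\id_C$ and evaluation at $t=0$. So $\Gr B\to\Gr C$ is a quasi-isomorphism. Let $B^I$ be the preimage of the truncation $\tau_{\le0}\Gr^0C$ in the completion of $C$. By the chain rule, its degree zero part is closed under smooth operations. Thus $B^I\in\FAlg$, and $B\to B^I$ is a weak equivalence. The elements $(1-t)b_0+tb_1$ show that evaluation at $0$ and $1$ is a fibration $B^I\to B\times B$.
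\end{proof}

\begin{cor}\label{full}
Let $\bD\subset\FAlg$ be a full subcategory closed under zigzags of weak equivalences. Then $\bD[W^{-1}]\to\FAlg[W^{-1}]$ is fully faithful, and every object in its essential image belongs to $\bD$.
\end{cor}

\begin{proof}
Meier proved that the classification diagram of a CFO whose weak equivalences satisfy 2-out-of-6 is levelwise equivalent to a complete Segal space \cite{Mei}. This applies to $\FAlg$ by Proposition \ref{falgcfo}, since its weak equivalences are the maps inverted by the functor $H(\Gr -)$. The nerve of $w\bD^{[n]}$ is the union of those components of the nerve of $w\FAlg^{[n]}$ whose $n+1$ vertices lie in $\bD$. The classification diagram of $\bD$ is therefore the full complete Segal subspace on a union of components of the space of objects. Both claims follow.
\end{proof}

\end{document}
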